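\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Open problem}

\newcommand{\po}{$1$-p.o.}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cp}{\mathbin{\square}}

\title{The structure of $1$-perfectly orientable graphs:\\ tree prisms and the cactus conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $1$-perfectly orientable if its edges can be directed so that every out-neighborhood is a clique. Skrien asked in 1982 for a characterization of these graphs, and Bang-Jensen, Huang, and Prisner conjectured in 1993 that each of them is an intersection graph of connected subgraphs of a cactus. We settle the conjecture and find the statement that replaces it. Call the Cartesian product of a tree with $K_2$ a \emph{tree prism}. We (i) prove that every $1$-perfectly orientable graph is an intersection graph of connected subgraphs of a tree prism, (ii) deduce two structural characterizations of the class, one of which builds it from co-bipartite circular arc graphs, (iii) disprove the conjecture by an $8$-vertex graph without clique cutsets, and (iv) show that tree prisms are best possible: a minor-closed class of series-parallel graphs can take the place of cacti in the conjecture if and only if it contains all tree prisms.
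\end{abstract}

\noindent\textbf{Keywords:} $1$-perfectly orientable graph, in-tournament digraph, intersection graph, cactus, series-parallel graph, circular arc graph, graph minor\\
\noindent\textbf{MSC (2020):} 05C20, 05C62, 05C75, 05C83

\section{Introduction}

An orientation of a graph is \emph{$1$-perfect} if the out-neighbors of each vertex are pairwise adjacent, and a graph admitting such an orientation is \emph{$1$-perfectly orientable}, or \emph{\po} for brevity~\cite{KT}. Reversing all arcs shows that these are the underlying graphs of in-tournament digraphs. The class contains the chordal graphs and the circular arc graphs, and membership can be tested in polynomial time~\cite{BHP,UG}. The problem of characterizing it goes back to Skrien~\cite{Skrien}.

Both of the named subclasses are best understood through intersection models. A \emph{representation} of a graph $G$ in a graph $H$, called the \emph{host}, assigns to each $v\in V(G)$ a nonempty set $S_v\subseteq V(H)$ inducing a connected subgraph, so that distinct vertices $u,v$ are adjacent exactly when $S_u\cap S_v\neq\emptyset$. Chordal graphs are the graphs with a representation in a tree~\cite{Gavril}, and circular arc graphs are those with a representation in a cycle. Bang-Jensen, Huang, and Prisner~\cite{BHP} proved that every graph with a representation in a unicyclic graph is \po{} In the other direction, they conjectured that every \po~graph has a representation in a \emph{cactus}, that is, a connected graph whose $2$-connected subgraphs are all cycles.

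Urrutia and Gavril~\cite{UG} gave an exact intersection model. Two rooted subtrees of a host are \emph{graftable} if they are disjoint or one contains the root of the other, and a graph is \po~if and only if it is the intersection graph of pairwise graftable rooted subtrees of some host. This theorem places no restriction on the host, which may be as complicated as the graph itself.

Later structural results mostly concern subclasses. Hartinger and Milani\v{c}~\cite{HM} characterized the \po~cographs and co-bipartite graphs, and found infinitely many minimal forbidden induced minors. Bre\v{s}ar, Hartinger, Kos, and Milani\v{c}~\cite{BHKM} treated the $K_4$-minor-free members of the class. For the whole class, Beisegel et al.~\cite{BCGMS} obtained bisimplicial elimination orderings, and Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} obtained tree decompositions whose bags have independence number at most $3$. To our knowledge, no proper minor-closed class was known to contain a host for every \po~graph.

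We show that two parallel copies of a tree suffice. For a tree $T$, the \emph{tree prism} $T\cp K_2$ consists of two disjoint copies of $T$ and a perfect matching joining corresponding vertices. The minors of tree prisms were studied by Colin de Verdi\`ere~\cite{CdV} in a spectral context. Our results are the following.
\begin{itemize}
\item Every \po~graph has a representation in a tree prism, and the sets representing any clique can be required to have a common point (Theorem~\ref{thm:prism}).
\item A graph is \po~if and only if it is the intersection graph of pairwise graftable rooted subtrees of a tree prism. Equivalently, it can be assembled from oriented co-bipartite circular arc graphs by one gluing operation (Theorem~\ref{thm:char}). These statements parallel the descriptions of chordal graphs by subtrees of a tree~\cite{Gavril} and by gluing complete graphs~\cite{Dirac}.
\item The conjecture of Bang-Jensen, Huang, and Prisner is false, even for graphs without clique cutsets (Theorem~\ref{thm:cactus}).
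\item A minor-closed class of $K_4$-minor-free graphs contains a host for every \po~graph if and only if it contains all tree prisms (Theorem~\ref{thm:optimal}). Thus the minors of tree prisms form a minimal minor-closed class for which the conjecture becomes true.
\end{itemize}
The two characterizations answer Skrien's question by a model and by a construction. They do not provide a list of forbidden induced minors.

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:decomp} proves the decomposition theorem on which the positive results rest, and Section~\ref{sec:char} derives the representation and the characterizations from it. The counterexample is in Section~\ref{sec:cactus}, and Section~\ref{sec:optimal} proves that tree prisms are best possible.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and undefined terms follow~\cite{Diestel}. Vertices of hosts and of decomposition trees are called \emph{nodes}. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. For $A\subseteq V(G)$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. Cliques may be empty. A \emph{hole} is an induced cycle of length at least four. A graph is \emph{co-bipartite} if its vertex set is a union of two cliques, and \emph{series-parallel} if it has no $K_4$ minor. Tree prisms are series-parallel, since they are obtained from an edge by repeatedly gluing a $4$-cycle along an edge.

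A \emph{clique cutset} of $G$ is a clique $K$ such that $G-K$ is disconnected, and an \emph{atom} is a graph with no clique cutset. In particular, atoms are connected. A representation $(S_v)$ of $G$ is \emph{Helly} if for every nonempty clique $K$ the sets $S_v$, $v\in K$, have a common node.

A \emph{tree decomposition} of $G$ consists of a tree $T$ and \emph{bags} $B_t\subseteq V(G)$, $t\in V(T)$, such that each edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. Every clique then lies in a bag~\cite{Diestel}.

We will use two known theorems. The first was derived in~\cite{HM} from a result of Hell and Huang~\cite{HH}.

\begin{theorem}[Hartinger and Milani\v{c}~\cite{HM}]\label{thm:HM}
A co-bipartite graph is $1$-perfectly orientable if and only if it is a circular arc graph.
\end{theorem}

\begin{theorem}[Lempel, Even, and Cederbaum~\cite{LEC}]\label{thm:st}
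If $st$ is an edge of a $2$-connected graph, then the graph has an acyclic orientation in which $s$ is the only source and $t$ is the only sink.
\end{theorem}

Given an orientation $D$ of $G$, we write $u\to v$ for an arc. For $A\subseteq V(G)$, let $\In(A)$ be the set of vertices of $N(A)$ having an out-neighbor in $A$, and let $\Out(A)=N(A)\setminus\In(A)$. A strong component of a digraph is \emph{terminal} if no arc leaves it. If $D$ is $1$-perfect, then no vertex has out-neighbors in two anticomplete sets; this will be used repeatedly.

The next lemma is a form of the description of strong components in~\cite{BHP}. We include its short proof.

\begin{lemma}\label{lem:sink}
Let $D$ be a $1$-perfect orientation of $G$ and let $A$ be a connected set. Then $D[A]$ has a unique terminal strong component $Q$, and $q\to x$ for all $q\in Q$ and $x\in\Out(A)$. In particular, $\Out(A)$ is a clique.
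\end{lemma}

\begin{proof}
Take $u,v\in A$ and an induced $u$--$v$ path in $G[A]$. No inner vertex of the path has both of its path edges directed away from it. Hence $u$ and $v$ reach a common vertex by directed paths in $D[A]$, and so the terminal strong component is unique.

Let $x\in\Out(A)$. Then $x$ has an in-neighbor in $A$. If $a,a'\in A$, $a\to x$ and $a\to a'$, then $a'$ is adjacent to $x$, and $a'\to x$ because $x$ has no out-neighbor in $A$. Every vertex of $Q$ is reachable in $D[A]$ from every vertex of $A$, so $q\to x$ for all $q\in Q$.
\end{proof}

\section{A decomposition into pairs of cliques}\label{sec:decomp}

A \emph{paired decomposition} of a graph $G$ consists of a tree $T$ and, for each node $t$, an ordered pair $(K_t^0,K_t^1)$ of cliques of $G$, not necessarily disjoint, such that:
\begin{enumerate}[(P1)]
\item the sets $B_t=K_t^0\cup K_t^1$ form a tree decomposition of $G$;
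\item for every edge $tt'$ of $T$ and every $v\in B_t\cap B_{t'}$, there is $i\in\{0,1\}$ with $v\in K_t^i\cap K_{t'}^i$.
\end{enumerate}
Condition (P2) says that neighboring bags are split into cliques in compatible ways. It is this condition that will produce a host. In this section we prove that every \po~graph has a paired decomposition.

\begin{lemma}\label{lem:leaf}
Let $C$ be a clique of $G$. Every paired decomposition of $G$ can be extended by a new leaf $t'$ with $K_{t'}^0=B_{t'}=C$.
\end{lemma}

\begin{proof}
Choose $t$ with $C\subseteq B_t$, and attach $t'$ to $t$ with the pair $(C,\,C\cap K_t^1)$. Condition (P1) is preserved. Condition (P2) holds with $i=0$ for the vertices of $C\cap K_t^0$ and with $i=1$ for the other vertices of $C$.
\end{proof}

We will build the decomposition from the root down, keeping $\In(A)$ a clique for each component $A$ of the part not yet covered. The following lemma provides one step. Its use of a strong subgraph all of whose vertices have a common out-neighbor is related to the \emph{hubs} of Aboulker, Aubian, and Charbit~\cite{AAC}.

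\begin{lemma}\label{lem:step}
Let $D$ be a $1$-perfect orientation of $G$, and let $A$ be a connected set such that $\In(A)$ is a clique and $N(A)$ is not. Then there are a nonempty set $P\subseteq A$ and a clique $K$ such that:
\begin{enumerate}[(a)]
\item $P\cup\Out(A)\subseteq K\subseteq P\cup N(A)$;
\item every component $A'$ of $G[A\setminus P]$ satisfies $\In(A')\subseteq\In(A)$ or $\In(A')\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I=\In(A)$ and $X=\Out(A)$, and let $Q$ be the terminal strong component of $D[A]$. Let $I_1$ be the set of vertices of $I$ with an in-neighbor in $Q$, and let $I_0=I\setminus I_1$. By Lemma~\ref{lem:sink}, $X$ is a clique complete to $Q$. Moreover, each vertex of $I_1$ has a common in-neighbor with each vertex of $X$, so $X$ is complete to $I_1$. Thus $I_1\cup X$ is a clique. Since $N(A)=I_0\cup I_1\cup X$ is not a clique, $I_0\neq\emptyset$.

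Let $Y$ be the vertex set of the component of $G[(A\setminus Q)\cup I_0]$ containing the clique $I_0$. Define
\[
P=N(Y)\cap A,\qquad L=I_1\cap\Out(Y),\qquad K=P\cup L\cup X.
\]
As $Y$ is a component, $P\subseteq Q$. A vertex of $I_0$ has an out-neighbor in $A$, from which a directed path in $D[A]$ leads to $Q$. The first vertex of this path in $Q$ belongs to $P$, so $P\neq\emptyset$.

No arc goes from $Q$ to $A\setminus Q$ or to $I_0$. Hence no arc goes from $Q$ to $Y$, and $P\subseteq\Out(Y)$. By Lemma~\ref{lem:sink} applied to $Y$, the set $P\cup L$ is a clique. It is contained in $Q\cup I_1$ and therefore complete to $X$. So $K$ is a clique, and (a) holds.

Let $A'$ be a component of $G[A\setminus P]$. Then $\In(A')\subseteq I\cup P$. Since $N(Y)\cap A=P$, the set $A'$ is either contained in $Y$ or anticomplete to $Y$. In the first case, no vertex of $P$ has an out-neighbor in $A'$, so $\In(A')\subseteq I$.

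In the second case, let $z\in\In(A')\cap I$. As $z$ has a neighbor in $A'$, we have $z\notin Y$, and so $z\in I_1$. Since $I$ is a clique and $\emptyset\ne I_0\subseteq Y$, we have $z\in N(Y)$. Finally, $z$ has an out-neighbor in $A'$ and hence none in $Y$. Thus $z\in L$. It follows that $\In(A')\subseteq P\cup L\subseteq K$, which proves (b).
\end{proof}

\begin{theorem}\label{thm:paired}
Every $1$-perfectly orientable graph has a paired decomposition.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Let $D$ be a $1$-perfect orientation of $G$. If $G$ is complete, one node suffices.

Suppose that $G$ has a clique cutset $C$. Then $G$ is the union of two proper induced subgraphs $G_1$ and $G_2$ with $V(G_1)\cap V(G_2)=C$. Both are \po, so both have paired decompositions. By Lemma~\ref{lem:leaf}, we may assume that each has a node $t$ with $K_t^0=B_t=C$. Joining these two nodes by an edge gives a paired decomposition of $G$.

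We may now assume that $G$ is an atom and is not complete. Let $S$ be an inclusion-minimal set separating two non-adjacent vertices, and let $A_0$ and $A_1$ be the components of $G-S$ containing them. Then $N(A_0)=N(A_1)=S$. We construct paired decompositions of $G[U]$ for increasing sets $U\supseteq S$, maintaining the following property:
\begin{enumerate}
\item[($*$)] for every component $A$ of $G-U$, there are a node $t$ and $i\in\{0,1\}$ such that $N(A)\subseteq B_t$ and $\In(A)\subseteq K_t^i$.
\end{enumerate}

Start with $U=S$ and a single node carrying the pair $(\Out(A_0),\Out(A_1))$. These sets are cliques by Lemma~\ref{lem:sink}. Their union is $S$, because no vertex has out-neighbors in both $A_0$ and $A_1$. If $A$ is a component of $G-S$ and $A\neq A_i$, then no vertex of $\In(A)$ has an out-neighbor in $A_i$, so $\In(A)\subseteq\Out(A_i)$. Hence ($*$) holds.

Suppose that $U\ne V(G)$. Take a component $A$ of $G-U$, with $t$ and $i$ as in ($*$). Since $A$ lies in one component of $G-S$, the set $N(A)$ separates $A$ from $A_0$ or from $A_1$. As $G$ is an atom, $N(A)$ is not a clique. Let $P$ and $K$ be given by Lemma~\ref{lem:step}, and attach to $t$ a new leaf $t'$ with
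\[
K_{t'}^i=K_t^i\cap N(A),\qquad K_{t'}^{1-i}=K.
\]
We have $\In(A)\subseteq K_{t'}^i$ and $P\cup\Out(A)\subseteq K$, so $B_{t'}=N(A)\cup P$. All neighbors of $P$ in $U$ lie in $N(A)\subseteq B_t$. Hence (P1) holds for $G[U\cup P]$.

To check (P2), let $v\in B_t\cap B_{t'}=N(A)$. If $v\in K_t^i$, then $v\in K_{t'}^i$. Otherwise $v\in K_t^{1-i}$ and $v\notin\In(A)$, so $v\in\Out(A)\subseteq K_{t'}^{1-i}$.

The new components of $G-(U\cup P)$ are the components $A'$ of $G[A\setminus P]$. Each satisfies $N(A')\subseteq B_{t'}$, and by Lemma~\ref{lem:step}(b), $\In(A')$ lies in one of the two cliques at $t'$. So ($*$) holds for $U\cup P$. Since $P\neq\emptyset$, the process ends with $U=V(G)$.
\end{proof}

\section{Characterizations in terms of tree prisms and amalgams}\label{sec:char}

We regard the nodes of $T\cp K_2$ as the pairs $(t,i)$ with $t\in V(T)$ and $i\in\{0,1\}$.

\begin{theorem}\label{thm:prism}
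Every $1$-perfectly orientable graph has a Helly representation in a tree prism.
\end{theorem}

\begin{proof}
Take a paired decomposition given by Theorem~\ref{thm:paired}, and apply Lemma~\ref{lem:leaf} to every maximal clique. Let $T$ be the resulting tree, and put
\[
S_v=\{(t,i)\mid v\in K_t^i\}.
\]
The nodes $t$ with $v\in B_t$ form a nonempty subtree of $T$. For each such $t$, the set $S_v\cap(\{t\}\times\{0,1\})$ is connected, and by (P2) the sets at neighboring nodes are joined by an edge. Thus $S_v$ is connected in $T\cp K_2$.

If $S_u$ and $S_v$ share a node $(t,i)$, then $u$ and $v$ lie in the clique $K_t^i$. Conversely, each clique, and in particular each edge, is contained in some $K_t^0$, so the sets representing it share the node $(t,0)$.
\end{proof}

A representation in a tree prism does not by itself imply the \po~property. Indeed, the proof applies to every co-bipartite graph, while the complement of $C_6$ is not \po~\cite{HM}. Adding the graftability condition gives an exact characterization.

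For a second characterization, let $D_1$ and $D_2$ be oriented graphs and let $S=V(D_1)\cap V(D_2)$. We call $D_1\cup D_2$ their \emph{amalgam} provided that:
\begin{itemize}
\item $D_1[S]=D_2[S]$, and the underlying graph of this digraph is co-bipartite;
\item no vertex of $S$ has out-neighbors in both $V(D_1)\setminus S$ and $V(D_2)\setminus S$.
\end{itemize}

\begin{theorem}\label{thm:char}
For every graph $G$, the following conditions are equivalent:
\begin{enumerate}
\item $G$ is $1$-perfectly orientable.
\item $G$ is the intersection graph of a family of pairwise graftable rooted subtrees of a tree prism.
\item $G$ has an orientation obtained by repeated amalgams from $1$-perfect orientations of co-bipartite circular arc graphs.
\end{enumerate}
Moreover, every $1$-perfect orientation can be obtained as in condition 3.
\end{theorem}

\begin{proof}
To prove $1\Rightarrow 2$, let $D$ be a $1$-perfect orientation of $G$ and let $(S_v)$ be given by Theorem~\ref{thm:prism}. Each vertex $v$ forms a clique with its out-neighbors, so the sets representing these vertices have a common node $r_v$. Represent $v$ by a spanning tree of the subgraph induced by $S_v$, rooted at $r_v$. If $u\to v$, then $r_u\in S_v$. Hence the trees are pairwise graftable.

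The implication $2\Rightarrow 1$ is the easy direction of the theorem of Urrutia and Gavril. Direct each edge $uv$ so that $u\to v$ only if the tree of $v$ contains the root of the tree of $u$. The trees of all out-neighbors of $u$ then have a common node.

For $3\Rightarrow 1$, note that the out-neighborhood of a vertex in an amalgam $D_1\cup D_2$ equals its out-neighborhood in $D_1$ or in $D_2$. So an amalgam of $1$-perfect orientations is $1$-perfect.

Finally, let $D$ be any $1$-perfect orientation of $G$. By Theorem~\ref{thm:paired}, $G$ has a tree decomposition with co-bipartite bags. We show that $D$ is obtained as in condition 3 by induction on the number of nodes. If there is one node, Theorem~\ref{thm:HM} applies. Otherwise, delete an edge $tt'$ of the tree, and let $V_1$ and $V_2$ be the unions of the bags in the two resulting subtrees. Then $V_1\cap V_2=B_t\cap B_{t'}$ induces a co-bipartite graph, and $V_1\setminus V_2$ is anticomplete to $V_2\setminus V_1$. Hence $D$ is the amalgam of $D[V_1]$ and $D[V_2]$, and induction applies to both.
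\end{proof}

\section{A counterexample to the cactus conjecture}\label{sec:cactus}

We first observe that an atom needs only one block of its host. For cacti, this is known; see~\cite{CTVZ}.

\begin{lemma}\label{lem:block}
If an atom $G$ containing a hole has a representation in $H$, then it has one in a $2$-connected subgraph of $H$.
\end{lemma}

\begin{proof}
We may assume that no proper subgraph of $H$ is a host for $G$. Let $(S_v)$ be a representation in $H$. Since $G$ is connected, so is $H$. Since $G$ is not chordal, $H$ is not a tree and has at least three nodes.

Suppose that $H$ has a cut node $c$. The set $K=\{v\mid c\in S_v\}$ is a clique, so $G-K$ is connected. Hence all sets $S_v$ with $v\notin K$ lie in one component $W$ of $H-c$. The sets $S_v\cap(W\cup\{c\})$, $v\in V(G)$, are connected and have the same pairwise intersection pattern as the sets $S_v$. This contradicts the minimality of $H$.
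\end{proof}

\begin{theorem}\label{thm:cactus}
There is a $1$-perfectly orientable atom on $8$ vertices that has no representation in a cactus.
\end{theorem}

\begin{proof}
Let $G$ be the underlying graph of the oriented graph with the following out-neighborhoods:
\[
\begin{array}{c|cccccccc}
v & c_1 & c_2 & c_3 & c_4 & x & b & z & y\\ \hline
N^+(v) & \{c_2,x\} & \{c_3,x\} & \{c_4,x\} & \{c_1,x,z\} & \{b,z\} & \{y,z\} & \{c_1,y\} & \{c_1,c_2\}
\end{array}
\]
The table shows that each out-neighborhood is a clique, so $G$ is \po

The three holes $(x,z,y,c_2)$, $(x,b,y,c_1)$, and $(z,y,c_2,c_3,c_4)$ cover $V(G)$. The first shares the non-adjacent pair $x,y$ with the second, and the non-adjacent pair $z,c_2$ with the third. Deleting a clique from a hole leaves a path, and a clique contains at most one vertex of each non-adjacent pair. Hence deleting a clique from $G$ leaves a connected graph, and $G$ is an atom.

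Suppose that $G$ has a representation in a cactus. By Lemma~\ref{lem:block}, it has a representation $(S_v)$ in a cycle. The hole $(c_1,c_2,c_3,c_4)$ has no representation in a path, so $S_{c_1},\dots,S_{c_4}$ cover the cycle. Then $S_b$ meets one of these sets, although $b$ is adjacent to no $c_i$.
\end{proof}

\section{Tree prisms are best possible}\label{sec:optimal}

In this section we construct \po~atoms all of whose series-parallel hosts contain a prescribed tree prism as a minor. Write $[9]=\{1,\dots,9\}$. We say that pairwise disjoint connected sets $M_1,\dots,M_9$ in a graph are \emph{shattered} if for every $\sigma\subseteq[9]$ there are two disjoint connected sets, one containing all $M_j$ with $j\in\sigma$ and the other containing all $M_j$ with $j\notin\sigma$.

The first lemma shows that, in a series-parallel graph, some three shattered sets must lie in parallel.

\begin{lemma}\label{lem:parallel}
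Let $H$ be a $2$-connected series-parallel graph, let $st\in E(H)$, and let $M_1,\dots,M_9$ be shattered sets in $H$. Then there are disjoint connected sets $X\ni s$ and $Y\ni t$ such that three of the sets $M_j$ lie in three distinct components of $H-(X\cup Y)$, and each of these components has a neighbor in $X$ and a neighbor in $Y$.
\end{lemma}

\begin{proof}
After renumbering, we may assume that a shortest path from $s$ to $M_1\cup\dots\cup M_9$ ends in $M_9$, and that $t\notin M_1\cup\dots\cup M_7$. Let $\ell\le 7$. Taking $\sigma=\{\ell\}$ shows that all sets $M_j$ with $j\ne\ell$ lie in one component of $H-M_\ell$. By our numbering, this component also contains $s$ and $t$.

For each $j\le 7$, contract $M_j$ to a node $m_j$, and call the resulting series-parallel graph $H'$. Let $W=\{s,t,m_1,\dots,m_7\}$. For every node $c$ of $H'$, the set $W\setminus\{c\}$ lies in one component of $H'-c$. This was just shown for $c=m_\ell$, and for other $c$ it follows from the $2$-connectivity of $H$. Hence the block $B$ of $H'$ containing the edge $st$ contains all of $W$.

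\medskip\noindent
\emph{No cycle of $H'$ contains four of the nodes $m_j$.}

Suppose that a cycle $\Gamma$ passes through $m_1,m_2,m_3,m_4$ in this order. Taking $\sigma=\{1,3\}$ gives disjoint paths in $H'$ from $m_1$ to $m_3$ and from $m_2$ to $m_4$. Form a graph $\Gamma^+$ from $\Gamma$ by adding a chord between any two non-consecutive nodes that are joined in $H'$ by a path with no inner node on $\Gamma$. No two of these chords cross. Indeed, if the two corresponding paths are disjoint, they form a subdivision of $K_4$ with $\Gamma$. If they meet, some component of $H'-V(\Gamma)$ has at least three neighbors on $\Gamma$, which again gives a $K_4$ minor. So $\Gamma^+$ can be drawn in a disc bounded by $\Gamma$. However, our two disjoint paths yield disjoint paths in $\Gamma^+$ whose ends alternate on $\Gamma$, which is impossible.

\medskip
Orient $B$ as in Theorem~\ref{thm:st}, and order its nodes by reachability. Every node is reachable from $s$ and reaches $t$. A chain of four nodes $m_j$ would therefore lie on a directed $s$--$t$ path, and this path would form a cycle with the edge $st$. So no such chain exists, and $\{m_1,\dots,m_7\}$ is a union of three antichains. We may assume that $F=\{m_1,m_2,m_3\}$ is an antichain.

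Let $X'$ be the set of nodes of $B-F$ that reach $F$, and let $Y'$ be the set of nodes of $B-F$ reachable from $F$. Since $F$ is an antichain and the orientation is acyclic, $X'\cap Y'=\emptyset$. For the same reason, a directed path from $s$ to a node of $X'$ stays in $X'$, so $X'$ is connected and contains $s$. Similarly, $Y'$ is connected and contains $t$. Each node of $F$ has an in-neighbor in $X'$ and an out-neighbor in $Y'$.

Let $X$ and $Y$ be the preimages of $X'$ and $Y'$ in $H$. Each of $M_1,M_2,M_3$ has a neighbor in both. If two of these sets lay in one component of $H-(X\cup Y)$, they would extend to two disjoint adjacent connected subsets of that component. Together with $X$ and $Y$, which are joined by $st$, these would form a $K_4$ minor.
\end{proof}

The second lemma places many copies of a \po~atom inside a larger one, in a way that forces shattering. Call an oriented graph \emph{admissible} if it is a $1$-perfect orientation of an atom containing a hole, and some vertex has a clique as its in-neighborhood. The directed $4$-cycle is admissible.

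\begin{lemma}\label{lem:construction}
For every admissible $D$, there is an admissible $D^*$ containing nine induced copies of $D$, on pairwise anticomplete vertex sets $A_1,\dots,A_9$, with the following property. For every $\sigma\subseteq[9]$, the underlying graph of $D^*$ has two anticomplete connected sets, one containing all $A_j$ with $j\in\sigma$ and the other containing all $A_j$ with $j\notin\sigma$.
\end{lemma}

\begin{proof}
Fix a tournament on the set $\Lambda=[9]\cup\{\mu_\sigma\mid\sigma\subseteq[9]\}$ in which $j\in[9]$ beats $\mu_\sigma$ if and only if $j\in\sigma$. Let $p$ be a vertex of $D$ whose in-neighborhood $I$ is a clique.

For each $\lambda\in\Lambda$, take a separate copy of $D$ with vertex set $A_\lambda$, and let $p_\lambda$ and $I_\lambda$ be the copies of $p$ and $I$ in it. Add three new vertices $u_\lambda,v_\lambda,z_\lambda$. Put $U=\{u_\lambda,v_\lambda\mid\lambda\in\Lambda\}$, $Z=\{z_\lambda\mid\lambda\in\Lambda\}$, and
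\begin{align*}
C_\lambda&=\{u_\mu\mid \lambda\text{ beats }\mu\}\cup\{v_\mu\mid\mu\text{ beats }\lambda\},\\
C'_\lambda&=\{v_\mu\mid \lambda\text{ beats }\mu\}\cup\{u_\mu\mid\mu\text{ beats }\lambda\}.
\end{align*}
We obtain $D^*$ by adding, for each $\lambda$, all arcs:
\begin{enumerate}[(i)]
\item from $A_\lambda$ to $C_\lambda\cup\{v_\lambda\}$;
\item from $u_\lambda$ to $C_\lambda\cup I_\lambda\cup\{p_\lambda\}$, and from $v_\lambda$ to $C'_\lambda$;
\item from $z_\lambda$ to $I_\lambda\cup\{u_\lambda\}\cup\{z_\mu\mid\lambda\text{ beats }\mu\}$;
\item to $z_\lambda$ from every vertex outside $Z\cup I_\lambda\cup\{p_\lambda,u_\lambda\}$.
\end{enumerate}
If $\lambda$ beats $\mu$, the arcs between the two corresponding pairs in $U$ form the directed cycle $u_\lambda\to u_\mu\to v_\lambda\to v_\mu\to u_\lambda$. No two vertices are joined in both directions. The only non-adjacent pairs inside $U$ are the pairs $u_\lambda,v_\lambda$, and the only non-neighbor of $z_\lambda$ is $p_\lambda$.

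\medskip\noindent
\emph{The orientation $D^*$ is $1$-perfect.} The sets $C_\lambda\cup\{v_\lambda\}$ and $C'_\lambda$ are cliques, and the former is complete to $A_\lambda$. The set $I_\lambda\cup\{p_\lambda,u_\lambda\}$ is also a clique. Hence removing $Z$ from any out-neighborhood leaves a clique. It remains to check that $z_\lambda$ and $p_\lambda$ have no common in-neighbor. The in-neighborhood of $p_\lambda$ is $I_\lambda\cup\{u_\lambda\}$, and by (iii) all its members are out-neighbors of $z_\lambda$. Note that this in-neighborhood is a clique, as admissibility requires.

\medskip\noindent
\emph{The underlying graph is an atom.} Let $K$ be a clique. The set $U\setminus K$ contains a vertex of each pair $u_\lambda,v_\lambda$, so it is connected. Every vertex of $Z\setminus K$ is complete to it. Since $A_\lambda$ induces an atom containing a hole, $A_\lambda\setminus K$ is connected and contains a vertex $a\neq p_\lambda$. This vertex is adjacent to $v_\lambda$ and to $z_\lambda$. So $A_\lambda\setminus K$ has a neighbor in $(U\cup Z)\setminus K$, unless perhaps $v_\lambda,z_\lambda\in K$. In that case $u_\lambda,p_\lambda\notin K$, and the edge $u_\lambda p_\lambda$ provides such a neighbor. Thus $K$ is not a cutset, and $D^*$ is admissible.

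\medskip
Finally, let $\sigma\subseteq[9]$ and $\mu=\mu_\sigma$. For $j\in\sigma$, the set $A_j$ is complete to $u_\mu$ and anticomplete to $v_\mu$. For $j\in[9]\setminus\sigma$, the reverse holds. So the required sets are
\[
\{u_\mu\}\cup\bigcup_{j\in\sigma}A_j\qquad\text{and}\qquad\{v_\mu\}\cup\bigcup_{j\in[9]\setminus\sigma}A_j.\qedhere
\]
\end{proof}

Let $D_0$ be the directed $4$-cycle, let $D_{k+1}=D_k^*$, and let $G_k$ be the underlying graph of $D_k$. Let $T_k$ be the complete binary tree of height $k$, and put $R_k=T_k\cp K_2$. The \emph{poles} of $R_k$ are the two copies of the root. Thus $R_{k+1}$ consists of two disjoint copies of $R_k$ and two new adjacent poles, each joined to the corresponding pole of both copies.

\begin{lemma}\label{lem:force}
Suppose that $G_k$ has a representation in a $2$-connected series-parallel graph $H$, and let $st\in E(H)$. Then $H-st$ contains $R_k$ as a minor, with $s$ in the branch set of one pole and $t$ in the branch set of the other.
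\end{lemma}

\begin{proof}
We use induction on $k$. Since $R_0=K_2$ and $H-st$ is connected, the case $k=0$ holds.

Let $(S_v)$ be a representation of $G_{k+1}$ in $H$, and let $A_1,\dots,A_9$ be as in Lemma~\ref{lem:construction}. The sets $W_j=\bigcup_{v\in A_j}S_v$ are pairwise disjoint, and $G_k$ has a representation in each $H[W_j]$. By Lemma~\ref{lem:block}, it has one in a $2$-connected subgraph $H_j$ of $H[W_j]$. Put $M_j=V(H_j)$.

Anticomplete connected sets of $G_{k+1}$ correspond to disjoint connected sets of $H$. Hence $M_1,\dots,M_9$ are shattered. Let $X$ and $Y$ be given by Lemma~\ref{lem:parallel}. We may assume that the three components it provides are $U_1,U_2,U_3$, with $M_j\subseteq U_j$.

Fix $j\in\{1,2\}$. Add to $H[U_j]$ a node $\xi$ adjacent to the nodes with a neighbor in $X$, and a node $\eta$ adjacent to those with a neighbor in $Y$. No single node separates $M_j$ from $\{\xi,\eta\}$ in this graph. Neither $\xi$ nor $\eta$ does, because $U_j$ is connected and has neighbors in both $X$ and $Y$. No node of $U_j$ does, because $|M_j|\ge 3$ and $H$ is $2$-connected. By Menger's theorem, $H$ has two disjoint paths, one from a node $s_j\in M_j$ to $X$ and one from a node $t_j\in M_j$ to $Y$, with all inner nodes in $U_j\setminus M_j$.

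These paths extend through $X$, the edge $st$, and $Y$ to an $s_j$--$t_j$ path with no inner node in $M_j$. Therefore $H_j+s_jt_j$ is a minor of $H$. It is a $2$-connected series-parallel host for $G_k$. By induction, $H_j$ contains $R_k$ as a minor, with $s_j$ and $t_j$ in the branch sets of the two poles.

Add to $X$ the inner nodes of the paths starting at $s_1$ and $s_2$, and all of $U_3$. Add to $Y$ the inner nodes of the paths starting at $t_1$ and $t_2$. The enlarged sets are disjoint and connected, and they are joined by an edge leaving $U_3$. Taken as the branch sets of the new poles, they combine with the two $R_k$ minors to give the required $R_{k+1}$ minor of $H-st$.
\end{proof}

\begin{theorem}\label{thm:optimal}
For every minor-closed class $\mathcal H$ of series-parallel graphs, the following conditions are equivalent:
\begin{enumerate}
\item Every $1$-perfectly orientable graph has a representation in a member of $\mathcal H$.
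\item Every $1$-perfectly orientable atom has a representation in a member of $\mathcal H$.
\item $\mathcal H$ contains every tree prism.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $3\Rightarrow 1$ follows from Theorem~\ref{thm:prism}, and $1\Rightarrow 2$ is immediate.

Assume condition 2, and let $T$ be a tree. For some $k$, the tree $T$ is a minor of $T_k$, and then $T\cp K_2$ is a minor of $R_k$. The graph $G_k$ is a \po~atom containing a hole. By Lemma~\ref{lem:block}, it has a representation in a $2$-connected member of $\mathcal H$. By Lemma~\ref{lem:force}, this member has an $R_k$ minor. Hence $T\cp K_2\in\mathcal H$.
\end{proof}

The tree prism $K_{1,3}\cp K_2$ has a $K_{2,3}$ minor and so is not outerplanar. The most obvious weakening of the cactus conjecture therefore fails as well.

\begin{corollary}
Some $1$-perfectly orientable atom has no representation in an outerplanar graph.
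\end{corollary}

Theorem~\ref{thm:optimal} shows that the minors of tree prisms form a minimal minor-closed class of hosts for the \po~graphs. We have not shown that it is the only minimal one, since Lemma~\ref{lem:parallel} uses the absence of $K_4$ minors.

\begin{problem}
Does Theorem~\ref{thm:optimal} hold for all minor-closed classes?
\end{problem}

\end{document}
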